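\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[A criterion for quasiclassical asymptotics]{Difference equations
in the complex plane: a criterion for quasiclassical asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Difference equation, complex WKB method, canonical domain,
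Gevrey asymptotics}

\begin{document}
\begin{abstract}
Let $M$ be an analytic $n\times n$ matrix function with distinct nonzero
eigenvalues. We determine the non-separating continua near which, for every
$M$ with prescribed eigenvalues, the equation $\Psi(z+h)=M(z)\Psi(z)$ has an
analytic solution with the WKB asymptotics as $h\to0$. They are exactly
those on which an explicit countable family of harmonic functions has
connected sublevel sets. The existence theorem for canonical domains is a
special case. After normalization, every such solution has a complete
Gevrey-1 expansion.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an analytic function of $z\in\C$ with values in $GL(n,\C)$, and
let $h>0$ be small. This paper concerns the equation
\begin{equation}\label{main}
\Psi(z+h)=M(z)\Psi(z).
\end{equation}
A simple eigenvalue $e^{ip_1(z)}$ of $M(z)$ gives rise to a formal solution
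$e^{\frac ih\int p_1\,dz}(V_1+O(h))$, where $V_1$ is a suitably normalized
eigenvector. We ask on which sets this expression describes a true analytic
solution.

For differential equations, the complex WKB method provides such solutions
in domains swept out by paths along which the real parts of the phase
differences are monotone, see \cite{Fe}. Buslaev and Fedotov \cite{BF}
carried the method over to the Harper equation. Fedotov and Shchetka
extended it to difference Schr\"odinger equations \cite{FS17,FS18}, and then
to \eqref{main} with $M\in SL(2,\C)$ \cite{FS}. The last paper is our
starting point. Its Theorem 2.2 gives solutions with the error $O(h)$ in
\emph{canonical} domains. For later accounts see \cite{F22,F23}, and for
recent spectral applications see \cite{KO,Sh}. Fedotov and Klopp
\cite[Theorem 3.1]{FK} showed that, for the Schr\"odinger equation, the
asymptotics persist along a horizontal segment as long as the leading term
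grows.

A parallel theory, which covers nonlinear equations and systems and includes
Gevrey estimates, is due to Fruchard and Sch\"afke \cite{FrS} and to El-Rabih
and Sch\"afke \cite{ES}. It also uses domains swept out by ascending paths
along which certain ``relief'' functions are monotone. To our knowledge, all
these works give only sufficient conditions on the domain.

Since a momentum is defined modulo $2\pi$, equation \eqref{main} has
infinitely many phase differences. In a canonical domain they must all be
monotone along one and the same curve. We show that they can be treated one
at a time, and that monotonicity can be replaced by connectedness of the
sublevel sets. The resulting condition is necessary as well as sufficient.
It works for all $n$ and requires no regularity of the boundary.

In the proof, we invert the unperturbed difference operator one Fourier mode
at a time, each mode having its own integration path. This inverse shrinks
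the domain, so the Neumann series need not converge. We stop it after about
$h^{-2}$ terms and remove the remainder by a rough $\bar\partial$-estimate.
Two classical devices are used on the way: iteration of about $1/h$ steps to
obtain an exponentially small error \cite{Ne}, and H\"ormander's weighted
$L^2$ method \cite{Ho}.

Section \ref{s:main} contains the definitions, the theorems and a comparison
with canonical domains. Section \ref{s:geom} is geometric, and in Section
\ref{s:formal} we diagonalize \eqref{main} up to an exponentially small
term. The criterion is proved in Sections \ref{s:suff} and \ref{s:nec}, and
the remaining statements in Section \ref{s:rest}.

\section{The main objects and results}\label{s:main}

\subsection{Assumptions and notation}
Throughout, $D\subset\C$ is a simply connected domain, $n\ge1$, and
$M:D\to GL(n,\C)$ is analytic. We assume that $D$ is \emph{regular}, i.e.,
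that $M(z)$ has $n$ distinct eigenvalues for each $z\in D$. A
\emph{solution} in a domain $G$ is an analytic function that satisfies the
equation whenever the segment $[z,z+h]$ lies in $G$.

We write $z=x+iy$ and $\Delta f(z)=f(z+h)-f(z)$. A continuum is a nonempty
compact connected set, and the empty set counts as connected. A set is
\emph{horizontally connected} if it meets each horizontal line in a
connected set. The open $r$-neighborhood of $K$ is denoted by $K_r$. The
letters $C$ and $c$ stand for positive constants independent of $h$, and $h$
is always sufficiently small.

\subsection{The complex momenta and the geometric phase}
Write the eigenvalues of $M$ as $e^{ip_1},\dots,e^{ip_n}$ with $p_l$ analytic
in $D$, and let $\Pi_l$ be the spectral projections. Fix $z_0\in D$ and put
$\theta_l(z)=\int_{z_0}^zp_l\,d\zeta$. Define $V_l$ by the following version
of Kato's transport equation:
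\[
V_l'=\bigl(\Pi_l'-\tfrac i2p_l'\bigr)V_l,\qquad
0\ne V_l(z_0)\in\operatorname{ran}\Pi_l(z_0).
\]
As $\Pi_l\Pi_l'\Pi_l=0$, the function $w=(I-\Pi_l)V_l$ satisfies
$w'=-(\Pi_l\Pi_l'+\frac i2p_l')w$, and so $w\equiv0$. Thus $V_l$ is a
nonvanishing eigenvector, the matrix $V=(V_1\,\cdots\,V_n)$ is invertible,
and
\begin{equation}\label{berry}
(V^{-1}V')_{ll}=-\tfrac i2p_l'.
\end{equation}
If $M\in SL(2,\C)$ and $p_1=-p_2$, these are the vectors $V^\pm$ of
\cite{FS}, which contain the geometric phase. The numbering of the
eigenvalues is arbitrary, so we consider only the first one.

\begin{definition}
A family of solutions $\Psi=\Psi(\cdot,h)$, $0<h<h_0$, has the
\emph{standard behavior} in a domain $G\subset D$ if
$e^{-i\theta_1/h}\Psi\to V_1$ locally uniformly in $G$ as $h\to0$. We then
call it a \emph{standard solution} in $G$. A standard solution \emph{near} a
compact set $K$ is one in some domain $G\supset K$ independent of $h$.
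\end{definition}
The existence of a standard solution does not depend on $z_0$.

\subsection{Convex sets}
Consider the harmonic functions
\begin{equation}\label{phases}
\phi_{lk}(z)=\im\bigl(\theta_l(z)-\theta_1(z)\bigr)+2\pi ky,
\qquad 1\le l\le n,\quad k\in\Z .
\end{equation}
For $l\ge2$ they have no critical points, because $p_l-p_1\notin2\pi\Z$.

\begin{definition}
A continuum $K\subset D$ with connected complement is \emph{$p_1$-convex} if
the sets $\{z\in K:\phi_{lk}(z)\le b\}$ are connected for all $l$, $k$ and
$b\in\R$.
\end{definition}
This property depends only on the eigenvalues. If $n\ge2$, it suffices to
check it for $l\ge2$, see Lemma \ref{le:geom}.

\subsection{Main theorems}

\begin{theorem}\label{th:crit}
Let $K\subset D$ be a continuum with connected complement.
\begin{itemize}
\item[(a)] If $K$ is $p_1$-convex, then \eqref{main} has a standard solution
near $K$.
\item[(b)] If $n\ge2$ and $K$ is not $p_1$-convex, then there is a
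triangular matrix function, analytic near $K$ and having the eigenvalues
$e^{ip_1},\dots,e^{ip_n}$, for which no standard solution near $K$ exists.
\end{itemize}
\end{theorem}

In (a), $D$ can be an arbitrarily small neighborhood of $K$. So, for
$n\ge2$, \emph{all equations with the given eigenvalues have standard
solutions near $K$ if and only if $K$ is $p_1$-convex}.

The leading term determines the whole expansion.

\begin{theorem}\label{th:gevrey}
There are analytic functions $U_s:D\to\C^n$, $s\ge0$, with $U_0=V_1$ and the
following property. Let $\Psi$ be a standard solution in a domain
$G\ni z_0$, multiplied by a constant $1+o(1)$ so that
$\Pi_1(z_0)\Psi(z_0)=V_1(z_0)$. For each compact set $Q\subset G$ there are
$C,h_0>0$ such that
\begin{equation}\label{gevrey}
\Bigl|e^{-i\theta_1(z)/h}\,\Psi(z)-\sum_{s<N}h^sU_s(z)\Bigr|
\le C^{N+1}N!\,h^N
\end{equation}
for all $z\in Q$, $h<h_0$ and $N\ge1$.
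\end{theorem}

With $N$ equal to the integer part of $1/(Ch)$, the error in \eqref{gevrey}
is $O(e^{-c/h})$. Next we turn to open sets, bounded or not.

\begin{theorem}\label{th:dom}
Let $n\ge2$, and let $G\subset D$ be a horizontally connected domain.
Consider the condition
\begin{equation}\label{C}
\{z\in G:\phi_{lk}(z)<b\}\ \text{ is connected for all }
l\ge2,\ k\in\Z,\ b\in\R .
\end{equation}
\begin{itemize}
\item[(a)] If each compact subset of $G$ lies in a $p_1$-convex set, then
\eqref{main} has a standard solution in $G$. This hypothesis holds if
\eqref{C} holds and $G\Subset D$.
\item[(b)] If \eqref{C} fails, then there is a triangular matrix function,
analytic in $G$ and having the same eigenvalues, for which no standard
solution in $G$ exists.
\end{itemize}
\end{theorem}

\subsection{Comparison with known results}\label{ss:can}
Let $M\in SL(2,\C)$ and $2\cos p=\tr M$. We recall the definitions of
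\cite{FS}. A piecewise $C^1$ curve $x=\gamma(y)$ is \emph{canonical} if
\begin{equation}\label{can}
0<\frac d{dy}\im\int p\,dz<\pi
\end{equation}
along it, with one-sided derivatives at the corners. A regular horizontally
connected domain $G$ is \emph{canonical} in two cases.
\begin{itemize}
\item $G$ is bounded, and each of its points lies on a canonical curve that
joins in $G$ two fixed regular boundary points $z_1,z_2$.
\item $M$ is a trigonometric polynomial with $|\tr M|\to\infty$ as
$|y|\to\infty$, the coordinate $x$ is bounded on $G$, and each point of $G$
lies on a canonical curve in $G$ defined for all $y\in\R$.
\end{itemize}

\begin{corollary}\label{cor}
In a canonical domain, standard solutions exist both for $(p_1,p_2)=(p,-p)$
and for $(p_1,p_2)=(-p,p)$. After normalization they satisfy
\eqref{gevrey}.
\end{corollary}

For $N=1$ this is Theorem 2.2 of \cite{FS}.

\subsection{Two examples}
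{\bf 1.} If the eigenvalues are constant, the functions $\phi_{lk}$ are
affine. So a standard solution exists in every convex domain in which $M$ is
analytic, for instance in a disk. On the other hand, for $p\equiv\pi/2+i$
condition \eqref{can} reads $|\gamma'|<\pi/2$. A bounded canonical domain
then lies in a parallelogram with vertices at $z_1$ and $z_2$, so no disk is
canonical.

{\bf 2.} Let $(p_1,p_2)=(p,-p)$, and let $K$ be a regular vertical segment.
Along it, $\partial_y\phi_{2k}=2\pi k-2\re p$. Hence $K$ is $p_1$-convex
whenever $\re p$ decreases upwards, however large its variation. It is a
canonical curve for some branch of $p$ only if $\re p$ omits $\pi\Z$.

\subsection{What is not proved}
We do not know whether \eqref{C} alone is sufficient when $G$ is unbounded,
or when $M$ has singularities or multiple eigenvalues on $\partial G$. Also,
in unbounded domains our estimates are only locally uniform. They do not
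replace Theorem 2.3 of \cite{FS}, which describes the limit $|y|\to\infty$.

\section{The geometry of $p_1$-convex sets}\label{s:geom}

A horizontally connected domain is simply connected, since each point of its
complement lies on a horizontal ray that misses it. For the same reason, a
horizontally connected continuum has connected complement.

\begin{lemma}\label{le:geom}
\begin{itemize}
\item[(i)] If $K$ is a horizontally connected continuum, then
$K\cap\{y\in J\}$ is connected for each interval $J$, and the domains $K_r$
are horizontally connected.
\item[(ii)] Every $p_1$-convex set is horizontally connected.
\item[(iii)] If $n\ge2$, the conditions for $l=1$ in the definition of
$p_1$-convexity follow from those for $l=2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $y:K\to\R$ is closed and has connected fibers, so preimages of
intervals are connected. The section of $K_r$ at height $y$ is a union of
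intervals centered at the points $\re\zeta$, where $\zeta\in K$ and
$|\im\zeta-y|<r$. These centers form a connected set.

(ii) We use Janiszewski's theorem \cite[\S61]{Ku}: if the union of two
continua does not separate the plane, their intersection is connected. Apply
it to $K\cap\{y\le b\}$ and $K\cap\{y\ge b\}$, which are sublevel sets of
$\phi_{1,\pm1}$.

(iii) Let $m=\max_K|\phi_{20}|$. The sets $K\cap\{\phi_{2k}\le2\pi kb+m\}$,
$k=1,2,\dots$, are compact, connected and decreasing. So their intersection
$K\cap\{y\le b\}$ is connected. Negative $k$ give the same for
$K\cap\{y\ge b\}$.
\end{proof}

\begin{lemma}\label{le:test}
Let $n\ge2$, and let $K\subset D$ be a continuum with connected complement.
Suppose that for all $l\ge2$ and $k$ there is a point $a\in K$ that can be
reached from every point of $\partial K$ by a path in $K$ along which
$\phi_{lk}$ does not increase. Then $K$ is $p_1$-convex.
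\end{lemma}
\begin{proof}
As $\nabla\phi_{lk}\ne0$, the minimum of $\phi_{lk}$ on a component of
$K\cap\{\phi_{lk}\le b\}$ is attained on $\partial K$. So every component
contains $a$.
\end{proof}

We shall also need the following construction. Let $G$ be a horizontally
connected domain, and let $Q\subset G$ be compact. Choose a compact interval
$I\subset y(G)$ whose interior contains $y(Q)$. A partition of unity gives a
smooth curve
\begin{equation}\label{spine}
x=\gamma(y),\qquad y\in I,
\end{equation}
lying in $G$. Let $Q^*$ be the union of this curve and the horizontal
segments that join the points of $Q$ to it. Then $Q^*$ is a horizontally
connected continuum, and $Q\subset Q^*\subset G$.

\section{Asymptotic transformation of the equation}\label{s:formal}

Put $\cE_l(z)=\exp\bigl(i\int_0^1p_l(z+th)\,dt\bigr)=e^{i\Delta\theta_l(z)/h}$
and $\cE=\diag(\cE_1,\dots,\cE_n)$.

\begin{proposition}\label{pr:formal}
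There are analytic functions $U_s:D\to\C^n$, $U_0=V_1$, with the following
property. For each compact $Q\subset D$ there is a function $U=U(z,h)$,
analytic in $z$ in a fixed neighborhood of $Q\cup\{z_0\}$, such that
$\Pi_1(z_0)U(z_0)=V_1(z_0)$ and, in this neighborhood,
\begin{gather}
\Bigl|U-\sum_{s<N}h^sU_s\Bigr|\le C^{N+1}N!\,h^N\qquad(N\ge1),\label{U1}\\
|\cE_1(z)U(z+h)-M(z)U(z)|\le e^{-c/h}.\label{U2}
\end{gather}
\end{proposition}
\begin{proof}
{\bf 1.} For $U=VX$, the equation $\cE_1U(z+h)=MU$ becomes $X(z+h)=TX$ with
\[
T=\cE_1^{-1}V(z+h)^{-1}V(z)\diag(e^{ip_1},\dots,e^{ip_n}).
\]
This matrix is analytic in $z$ and in small complex $h$. At $h=0$ it equals
$\diag(1,\mu)$, where $\mu=\diag(e^{i(p_l-p_1)})_{l\ge2}$, and $I-\mu$ is
invertible. By \eqref{berry}, $T_{11}=1+O(h^2)$. Write
$X=(\alpha,\beta)\in\C\times\C^{n-1}$. The equation takes the form
\begin{equation}\label{ab}
\Delta\alpha=h^2t_{11}\alpha+ht_{12}\beta,\qquad
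\Delta\beta+(I-\mu)\beta=ht_{21}\alpha+ht_{22}\beta,
\end{equation}
with $t_{ij}$ analytic in $(z,h)$. Let
$\langle\alpha\rangle(z)=\int_0^1\alpha(z+th)\,dt$, so that
$h\langle\alpha\rangle'=\Delta\alpha$. Define $\cT=(\cT_1,\cT_2)$ by
\begin{align*}
\cT_2X&=(I-\mu)^{-1}(ht_{21}\alpha+ht_{22}\beta-\Delta\beta),\\
\cT_1X&=\bigl(\alpha-\langle\alpha\rangle\bigr)\Big|_{z_0}^z
+\int_{z_0}^z(ht_{11}\alpha+t_{12}\cT_2X)\,d\zeta .
\end{align*}
Let $e_1=(1,0)$. If $X-e_1-\cT X=(\varepsilon_1,\varepsilon_2)$, then $X$
satisfies the two equations \eqref{ab} with the errors
$h\varepsilon_1'-ht_{12}\varepsilon_2$ and $(I-\mu)\varepsilon_2$.

{\bf 2.} Take a smooth Jordan domain $\Omega\Subset D$ containing
$Q\cup\{z_0\}$. For a small $r_1$, the domains $\Omega_r$, $r\le r_1$, are
simply connected, lie in a compact subset of $D$, and have uniformly bounded
inner diameters. By the Cauchy estimates there is $C_0\ge1$ such that
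\[
\sup_{\Omega_r}|\cT X|\le C_0\frac{|h|}\rho\sup_{\Omega_{r+\rho}}|X|
\qquad\text{if } |h|\le\rho/2,\ \ r+\rho\le r_1 .
\]
Put $Z_m=\cT^me_1$ and $\kappa=r_1/(4C_0)$. Apply this estimate $m$ times
with $\rho=r_1/(2m)$. For $m\ge1$ we find that $Z_m$ is analytic and
$|Z_m|\le2^{-m}$ when $z\in\Omega_{r_1/2}$ and $|h|\le\kappa/m$. Moreover,
$Z_m=O(h^m)$. Therefore
\[
Z_m=\sum_{s\ge m}h^sZ_{ms},\qquad |Z_{ms}|\le2^{-m}(m/\kappa)^s .
\]
The $Z_{ms}$ are obtained by algebraic operations, differentiation and
integration from $z_0$. So they are analytic in $D$ and do not depend on
$\Omega$. We set $U_s=V\sum_{1\le m\le s}Z_{ms}$ for $s\ge1$.

{\bf 3.} Let $m_h=\lfloor\kappa/(2h)\rfloor$, $X=\sum_{m<m_h}Z_m$ and $U=VX$.
Then $\alpha(z_0)=1$, which is the required normalization. Next,
$X-e_1-\cT X=-Z_{m_h}$ is exponentially small in $\Omega_{r_1/2}$, and so is
its derivative in $\Omega$. By step 1 this gives \eqref{U2}. Finally,
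\[
V^{-1}\Bigl(U-\sum_{s<N}h^sU_s\Bigr)
=\sum_{1\le m<m_h}\ \sum_{s\ge N}h^sZ_{ms}
-\sum_{m\ge m_h}\ \sum_{s<N}h^sZ_{ms}.
\]
We have $mh/\kappa\le1/2$ in the first sum and $mh/\kappa\ge1/4$ in the
second. So the right-hand side is bounded by
$2(4h/\kappa)^N\sum_m2^{-m}m^N$. As $m^N\le2^NN!\,e^{m/2}$, this proves
\eqref{U1}.
\end{proof}

Apply the proposition to each eigenvalue, and let $P$ be the matrix whose
columns are the resulting functions. Then $P=V+O(h)$, and
$P(z+h)\cE-MP=O(e^{-c/h})$. For $\Psi=e^{i\theta_1/h}PX$ we get
\begin{equation}\label{subst}
\Psi(z+h)-M(z)\Psi(z)=e^{i\theta_1(z+h)/h}P(z+h)\,(\cL X-RX)(z),
\end{equation}
where $R$ is analytic near $Q$ and, after decreasing $c$,
\begin{equation}\label{LR}
\cL X(z)=X(z+h)-\cE_1^{-1}(z)\cE(z)X(z),\qquad
|R|\le e^{-c/h}\ \text{ on }Q .
\end{equation}

\section{The proof of Theorem \ref{th:crit}: sufficiency}\label{s:suff}

\subsection{Inverting the operator $\cL$}
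Let $K$ be $p_1$-convex, and let $Q\subset D$ be a compact neighborhood of
$K$. Put $L=\max_l\max_Q|\nabla\phi_{l0}|$, and fix $\delta\in(0,1)$ with
$K_{2\delta}\subset Q$. Below $\|\cdot\|_r$ is the supremum norm on $K_r$,
and
\begin{equation}\label{par}
r>0,\qquad 0<\rho\le h,\qquad r+3\rho\le2\delta .
\end{equation}
The constants $C$ do not depend on $r$, $\rho$ or $k$.

\begin{lemma}\label{le:paths}
For all $l$ and $k$ there is a point $a_k$ that is joined to every
$z\in K_r$ by a path in $K_{r+2\rho}$ of length at most $C/\rho$, on which
$\phi_{lk}\le\phi_{lk}(z)+4L\delta$.
\end{lemma}
\begin{proof}
Let $\phi_{lk}$ attain its minimum on $K$ at $a$. Put
$w=-i(r+\rho)\operatorname{sgn}k$ and $a_k=a+w$. Choose $z'\in K$ with
$|z-z'|<r$. The set $S=K\cap\{\phi_{lk}\le\phi_{lk}(z')\}$ is connected and
contains $z'$ and $a$. It meets at most $C\rho^{-2}$ closed squares of a grid
of mesh $\rho/2$, and their union is connected. Hence $z'$ and $a$ are joined
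in $S_\rho$ by a polygon of length at most $C/\rho$.

Our path consists of the segment $[z,z'+w]$ and of this polygon shifted by
$w$. It lies in $K_{r+2\rho}$. Along the segment, $ky$ does not increase and
$\phi_{l0}$ changes by at most $4L\delta$. A point of the shifted polygon has
the form $\zeta=s+e+w$ with $s\in S$ and $|e|<\rho$. As
$k\im(e+w)\le-|k|r$, we have
\[
\phi_{lk}(\zeta)\le\phi_{lk}(z')+2L\delta-2\pi|k|r
\le\phi_{lk}(z)+4L\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:inv}
Assume \eqref{par}, and let $F:K_{r+3\rho}\to\C^n$ be analytic and bounded.
Then $\cL X=F$ has a solution in $K_r$ such that
\[
\|X\|_r\le C\rho^{-3}e^{4L\delta/h}\,\|F\|_{r+3\rho}.
\]
\end{proposition}
\begin{proof}
Put $X_l=e^{i(\theta_l-\theta_1)/h}Y$. The $l$-th equation becomes
\[
\Delta Y=g,\qquad g(z)=e^{-i(\theta_l-\theta_1)(z+h)/h}F_l(z).
\]
We have $|g|\le Ce^{\phi_{l0}/h}\|F\|_{r+3\rho}$. Since $\rho\le h$, the
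Cauchy estimates give
\begin{equation}\label{gder}
|g^{(m)}|\le C\rho^{-m}e^{\phi_{l0}/h}\|F\|_{r+3\rho}
\quad\text{in }K_{r+2\rho},\qquad m=0,1,2 .
\end{equation}
With the points $a_k$ of Lemma \ref{le:paths}, define
\[
Y(z)=\frac1h\int_{a_0}^zg\,d\zeta-\frac{g(z)}2+\frac{hg'(z)}{12}
-\frac h{4\pi^2}\sum_{k\ne0}\frac1{k^2}
\int_{a_k}^ze^{2\pi ik(z-\zeta)/h}g''(\zeta)\,d\zeta .
\]
By Lemma \ref{le:geom}, the domain $K_{r+2\rho}$ is simply connected, so the
integrals do not depend on the paths. On the path of Lemma \ref{le:paths},
\[
\bigl|e^{2\pi ik(z-\zeta)/h}\bigr|\,e^{\phi_{l0}(\zeta)/h}
=e^{(\phi_{lk}(\zeta)-\phi_{lk}(z)+\phi_{l0}(z))/h}
\le e^{(4L\delta+\phi_{l0}(z))/h}.
\]
Together with \eqref{gder}, this shows that the series converges uniformly in
$K_r$ and gives the required bound for $X_l$.

It remains to check the equation. For $0\le t\le1$ one has
$\sum_{k\ne0}k^{-2}e^{-2\pi ikt}=2\pi^2B_2(t)$, where
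$B_2(t)=t^2-t+\frac16$. Therefore
\[
\Delta Y(z)=\frac1h\int_z^{z+h}g\,d\zeta-\frac{\Delta g}2
+\frac{h\,\Delta g'}{12}
-\frac h2\int_z^{z+h}B_2\Bigl(\frac{\zeta-z}h\Bigr)g''(\zeta)\,d\zeta .
\]
Two integrations by parts, as in the Euler--Maclaurin formula, reduce this to
$g(z)$.
\end{proof}

\subsection{A rough inverse for the full equation}
The next lemma needs no assumption on the functions $\phi_{lk}$.

\begin{lemma}\label{le:rough}
Let $G'\Subset G\Subset D$ be horizontally connected domains, and let
$F:G\to\C^n$ be analytic and bounded. Then the equation
$W(z+h)-M(z)W(z)=F(z)$ has a solution in $G'$ with
$|W|\le e^{C/h^2}\sup_G|F|$.
\end{lemma}
\begin{proof}
{\bf 1.} We may assume that $\sup|F|=1$. Write $M=e^B$ with
$B=i\sum p_l\Pi_l$. Take the curve \eqref{spine} for $Q=\overline{G'}$, and
let $I^\circ$ be the interior of $I$. Put $t=(x-\gamma(y))/h$ and
\[
\Sigma=\{y\in I^\circ,\ -\tfrac13<t<\tfrac43\}.
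\]
Fix a smooth function $\chi$ equal to $0$ for $t\le\frac13$ and to $1$ for
$t\ge\frac23$. In $\Sigma$, let
\[
W_0=\chi(t)F(z-h),\qquad H=\exp\bigl(\chi(t)B(z-h)\bigr).
\]
For $|t|<\frac13$ we have $W_0(z+h)-MW_0=F$ and $H(z+h)=MH$.

The functions $A=H^{-1}\bar\partial H$ and $g=-H^{-1}\bar\partial W_0$ are
$O(1/h)$ and vanish unless $\frac13\le t\le\frac23$. We regard them as
functions on the cylinder $(\R/h\Z)\times I^\circ$. If $v$ is an $L^2$
solution of
\begin{equation}\label{dbar}
\bar\partial v+Av=g
\end{equation}
on the cylinder, then $W=W_0+Hv$ is analytic in $\Sigma$ and satisfies our
equation there.

{\bf 2.} Let $w$ be smooth and compactly supported on the cylinder. For
$\tau>0$ put $u=e^{\tau y^2}w$. Then
$2ie^{\tau y^2}\partial w=\partial_yu+(i\partial_x-2\tau y)u$, and
integration by parts gives, in $L^2$,
\[
4\|e^{\tau y^2}\partial w\|^2
=\|\partial_yu\|^2+\|(i\partial_x-2\tau y)u\|^2+2\tau\|u\|^2 .
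\]
Take $\tau=2(1+\sup|A|)^2=O(h^{-2})$. It follows that
$\|e^{\tau y^2}(-\partial+A^*)w\|\ge\|e^{\tau y^2}w\|$. By the Hahn--Banach
theorem, \eqref{dbar} has a solution with
$\|e^{-\tau y^2}v\|\le\|e^{-\tau y^2}g\|$.

{\bf 3.} Thus the norm of $W$ in $L^2(\Sigma)$ is at most $e^{C/h^2}$. The
mean value inequality on disks of radius $ch$ gives a pointwise bound of the
same form for $0\le t\le1$ and $y\in y(G')$. Finally, the equation continues
$W$ to the left and to the right, into $G\cap\{y\in I^\circ\}$. This takes
$O(1/h)$ steps and costs a factor $e^{C/h}$.
\end{proof}

\subsection{Completing the proof}
Let $c$ be the constant in \eqref{LR} for our $Q$. It does not depend on
$\delta$, so we can choose $\delta$ with $4L\delta\le c/4$. Put
\[
m_*=\lceil h^{-2}\rceil,\qquad \rho=\frac\delta{3m_*},\qquad
r_m=2\delta-3m\rho .
\]
Let $X^0=e_1$, so that $\cL X^0=0$. For $m<m_*$, Proposition \ref{pr:inv}
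gives a solution $X^{m+1}$ of $\cL X^{m+1}=RX^m$ in $K_{r_{m+1}}$ with
\[
\|X^{m+1}\|_{r_{m+1}}\le Ch^{-6}e^{-3c/(4h)}\|X^m\|_{r_m}
\le e^{-c/(2h)}\|X^m\|_{r_m}.
\]
In $K_\delta$, the sum $X=\sum_{m=0}^{m_*}X^m$ equals $e_1+O(e^{-c/(2h)})$
and satisfies $\cL X-RX=-RX^{m_*}$. By \eqref{subst}, the function
$\widetilde\Psi=e^{i\theta_1/h}PX$ solves
$\widetilde\Psi(z+h)-M\widetilde\Psi=F$, where
\[
F=-e^{i\theta_1(z+h)/h}P(z+h)RX^{m_*},\qquad
\|F\|_\delta\le e^{C/h-c/(2h^3)} .
\]
Let $W$ be given by Lemma \ref{le:rough} with $G=K_\delta$ and
$G'=K_{\delta/2}$. Then $|W|\le e^{-c/(4h^3)}$, and
$\Psi=\widetilde\Psi-W$ is a standard solution in $K_{\delta/2}$. This proves
Theorem \ref{th:crit}(a).\qed

\section{The proof of Theorem \ref{th:crit}: necessity}\label{s:nec}

\subsection{An obstruction}

\begin{lemma}\label{le:obs}
Let $\phi$ be harmonic in a simply connected domain $\Omega$. Let $A_h$ be
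analytic functions in $\Omega$ such that, on each compact subset,
$C^{-1}\le|A_h|e^{-\phi/h}\le C$ for small $h$. Suppose that $z_1$ and $z_2$
lie in different components of $\{\phi<b\}$, and let $a<b$. Then, for some
$f$ analytic in $\Omega$, the integral
\[
\ell_h(f)=\int_{z_1}^{z_2}fA_h\,dz
\]
is not $O(e^{a/h})$ as $h\to0$.
\end{lemma}
\begin{proof}
Assume the contrary, and let $h$ run through a sequence tending to zero. The
Banach--Steinhaus theorem in the Fr\'echet space of functions analytic in
$\Omega$ gives a compact set $Q\subset\Omega$ such that
\begin{equation}\label{BS}
|\ell_h(f)|\le Ce^{a/h}\max_Q|f| .
\end{equation}
We may take for $Q$ a closed Jordan domain with $z_1$ and $z_2$ inside. By
Runge's theorem, \eqref{BS} then holds for all $f$ analytic near $Q$.

Choose a domain $\Omega'$ with $Q\subset\Omega'\Subset\Omega$, and a number
$b'<b$ greater than $a$, $\phi(z_1)$ and $\phi(z_2)$. There is a smooth
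$\chi:\C\to[0,1]$ with $\chi(z_1)=0$ and $\chi(z_2)=1$ that is locally
constant near the compact set $\overline{\Omega'}\cap\{\phi\le b'\}$. Put
\[
v(z)=\frac{A_h(z)}\pi\int_{\Omega'}
\frac{\bar\partial\chi(\zeta)}{A_h(\zeta)(z-\zeta)}\,d^2\zeta,
\qquad J=\chi-v .
\]
Then $J$ is analytic in $\Omega'$, and $|v|\le Ce^{(\phi-b')/h}$. In
particular, $J(z_2)-J(z_1)\to1$.

Let $z\in Q$. On the disk of radius $h$ centered at $z$ we have
$|J-\chi(z)|\le Ce^{(\phi(z)-b')/h}$. Indeed, $\chi$ is constant on this disk
if $\phi(z)\le b'$, and the exponential exceeds $1$ otherwise. By the Cauchy
estimate, $f=J'/A_h$ satisfies $|f|\le Ch^{-1}e^{-b'/h}$ on $Q$. So
\eqref{BS} gives $\ell_h(f)\to0$. But $\ell_h(f)=J(z_2)-J(z_1)\to1$.
\end{proof}

\subsection{The triangular equation}
For an analytic function $f$, let $M_f$ be the matrix with the diagonal
entries $e^{ip_1},\dots,e^{ip_n}$, the entry $e^{ip_2}f$ in position $(2,1)$,
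and zeros elsewhere. The first component of its eigenvector $V_1$ does not
vanish. Hence, if $\Psi$ is a standard solution for $M_f$, then on each
compact set the ratio $u=\Psi_2/\Psi_1$ of its components is analytic and
bounded as $h\to0$. With $\lambda=e^{i(p_1-p_2)}$, it satisfies
$\lambda u(z+h)-u=f$. Therefore, for any analytic function $A$,
\[
fA=\Delta(Au)-\bigl(A(z+h)-\lambda A\bigr)\,u(z+h).
\]
Integrating along a fixed path $\Gamma$ from $z_1$ to $z_2$ in the domain of
$\Psi$, we obtain
\begin{equation}\label{green}
\int_\Gamma fA\,dz=\int_{z_2}^{z_2+h}\!Au\,dz-\int_{z_1}^{z_1+h}\!Au\,dz
-\int_\Gamma\bigl(A(z+h)-\lambda A\bigr)u(z+h)\,dz .
\end{equation}

\subsection{Completing the proof}
Suppose that $K$ is not $p_1$-convex. By Lemma \ref{le:geom}(iii), after
renumbering we can assume that some $\phi=\phi_{2k}$ has a disconnected
sublevel set in $K$. Take $z_1$ and $z_2$ in different components of this
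set. Let $b_*$ be the infimum of those $b$ for which $z_1$ and $z_2$ lie in
one component of $K\cap\{\phi\le b\}$. A decreasing intersection of continua
is a continuum, so the infimum is attained. Hence $b_*>\phi(z_1),\phi(z_2)$.

Fix a compact neighborhood $Q\subset D$ of $K$. Let $U$ be given by
Proposition \ref{pr:formal} for the scalar equation with the coefficient
$\lambda$, and put $A_h=e^{i(\theta_1-\theta_2-2\pi kz)/h}U$. On $Q$ we have
\[
C^{-1}\le|A_h|e^{-\phi/h}\le C,\qquad
|A_h(z+h)-\lambda A_h|\le e^{(\phi-c)/h}.
\]
Put $a=\max\{\phi(z_1),\phi(z_2),b_*-c/2\}$ and fix $b\in(a,b_*)$.

The set $K\cap\{\phi\le b\}$ splits into two disjoint compact sets containing
$z_1$ and $z_2$ respectively. Let $O_1$ and $O_2$ be disjoint open
neighborhoods of these sets. As $K$ has connected complement, it has a simply
connected neighborhood $\Omega\subset Q$ contained in
$O_1\cup O_2\cup\{\phi>b\}$. The points $z_1$ and $z_2$ lie in different
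components of $\Omega\cap\{\phi<b\}$. Let $f$ be given by Lemma \ref{le:obs}.

Suppose that $M_f$ has a standard solution near $K$. By the definition of
$b_*$, the domain of this solution contains a path $\Gamma\subset\Omega$ from
$z_1$ to $z_2$ on which $\phi\le b_*+c/2$. Then \eqref{green} gives
$\ell_h(f)=O(e^{a/h})$, contrary to the choice of $f$. This proves Theorem
\ref{th:crit}(b).\qed

\section{The proofs of Theorems \ref{th:gevrey} and \ref{th:dom}}
\label{s:rest}

\subsection{Proof of Theorem \ref{th:gevrey}}
Enlarging $Q$, we assume that it is connected and contains $z_0$. Construct
$P$ for a compact neighborhood of $Q$ in $G$, and write
$\Psi=e^{i\theta_1/h}PX$. In this neighborhood $X$ is bounded and
$\cL X=RX$.

Let $z_*\in Q$. The set $\{z_*\}$ is $p_1$-convex. Apply Proposition
\ref{pr:inv} to it with a small $\delta$, $r=\delta$ and $\rho=h$. We get an
exponentially small solution $\widetilde X$ of $\cL\widetilde X=RX$ in the
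disk $|z-z_*|<\delta$. In this disk the functions
$Y_l=e^{-i(\theta_l-\theta_1)/h}(X_l-\widetilde X_l)$ are $h$-periodic, and
$|Y_l|\le Ce^{\phi_{l0}/h}$. Write $Y_l=\sum_k\nu_{lk}e^{2\pi ikz/h}$.
Computing the Fourier coefficients on the segment $[\zeta,\zeta+h]$, we find
\[
|\nu_{lk}|\le Ce^{\phi_{lk}(\zeta)/h}\qquad
\text{whenever }|\zeta-z_*|\le\delta/2 .
\]
There is $c_1>0$ such that, for all $(l,k)\ne(1,0)$,
\[
\min_{|\zeta-z_*|\le\delta/2}\phi_{lk}(\zeta)
\le\phi_{lk}(z_*)-2c_1(1+|k|).
\]
For large $|k|$ one takes $\zeta=z_*\mp i\delta/2$. The finitely many
remaining functions are harmonic and nonconstant.

The contribution of the $k$-th Fourier term to $X_l(z)$ has the modulus
$|\nu_{lk}|e^{-\phi_{lk}(z)/h}$. In a smaller fixed disk around $z_*$ this is
at most $Ce^{-c_1(1+|k|)/h}$ for $(l,k)\ne(1,0)$. So in that disk
$X=\nu_{10}e_1+O(e^{-c/h})$.

Cover $Q$ by finitely many such disks. As $Q$ is connected, their constants
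$\nu_{10}$ agree up to $O(e^{-c/h})$. By the normalizations of $\Psi$ and $U$
at $z_0$, they equal $1+O(e^{-c/h})$. Thus
$e^{-i\theta_1/h}\Psi=U+O(e^{-c/h})$ on $Q$. Now \eqref{gevrey} follows from
\eqref{U1} and the inequality $e^{-c/h}\le N!\,(h/c)^N$.\qed

\subsection{From compact sets to domains}

\begin{lemma}\label{le:glue}
Let $n\ge1$, and let $G\subset D$ be a horizontally connected domain. If
standard solutions exist near all compact subsets of $G$, then one exists in
$G$.
\end{lemma}
\begin{proof}
Fix $h$, and identify $(z,v)$ with $(z+h,M(z)v)$ in $G\times\C^n$. As $G$ is
horizontally connected, this gives a holomorphic vector bundle over the image
of $G$ in $\C/h\Z$. Every holomorphic vector bundle over a noncompact Riemann
surface is trivial \cite[Theorem 30.4]{Fo}. So \eqref{main} has an invertible
matrix solution $\Phi$ in $G$.

Let $Q\subset G$ be compact, and let $Q^*$ and $I$ be as in \eqref{spine}.
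Take a standard solution $\Psi$ in $(Q^*)_\epsilon\subset G$. This domain is
horizontally connected, and for $h<\epsilon$ its sections at the heights
$y\in I$ are longer than $h$. So $\Phi^{-1}\Psi$ extends to an $h$-periodic
analytic function in the strip $y\in I^\circ$. Replace it by a sufficiently
long partial sum of its Fourier series. We get a solution $\widetilde\Psi$ in
all of $G$ with $|e^{-i\theta_1/h}(\widetilde\Psi-\Psi)|\le h$ on $Q$.

Now exhaust $G$ by compact sets $Q_N$. Choose $h_N\downarrow0$ so that the
solution just constructed for $Q_N$ satisfies
$|e^{-i\theta_1/h}\widetilde\Psi-V_1|\le1/N$ on $Q_N$ for $h\le h_N$. Use
this solution for $h_{N+1}<h\le h_N$.
\end{proof}

\subsection{Proof of Theorem \ref{th:dom}}
(a) The first statement follows from Theorem \ref{th:crit}(a) and Lemma
\ref{le:glue}. If $G\Subset D$ and \eqref{C} holds, then, for $l\ge2$,
\[
\overline G\cap\{y=b\}=\bigcap_{\epsilon>0}\overline{G\cap\{|y-b|<\epsilon\}},
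\qquad
\overline G\cap\{\phi_{lk}\le b\}
=\bigcap_{\epsilon>0}\overline{G\cap\{\phi_{lk}<b+\epsilon\}}
\]
are decreasing intersections of compact connected sets. So $\overline G$ is
horizontally connected and $p_1$-convex.

(b) After renumbering, let $z_1$ and $z_2$ lie in different components of
$G\cap\{\phi<b\}$, where $\phi=\phi_{2k}$. For a scalar equation, the
convexity condition involves only the functions $2\pi ky$. By Lemma
\ref{le:geom}(i), all the sets $Q^*$ satisfy it. Theorem \ref{th:crit}(a) and
Lemma \ref{le:glue} therefore give a standard solution in $G$ of
$A(z+h)=\lambda A(z)$. Multiplying it by $e^{-2\pi ikz/h}$, we get an exact
solution $A_h$ that satisfies the hypothesis of Lemma \ref{le:obs} with
$\Omega=G$.

Take $f$ from that lemma with $a=\max\{\phi(z_1),\phi(z_2)\}$. For $A=A_h$,
the last integral in \eqref{green} vanishes. So a standard solution for $M_f$
in $G$ would give $\ell_h(f)=O(e^{a/h})$, which is false.\qed

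\subsection{Proof of Corollary \ref{cor}}
By \eqref{can}, each $\phi_{2k}$ is strictly monotone along every canonical
curve, in a direction that does not depend on the curve. A canonical curve
remains canonical under a small local $C^1$ deformation. So each point of $G$
lies strictly between two canonical curves of the kind required in Section
\ref{ss:can}.

Cover a compact set $Q\subset G$ by finitely many regions between such
curves. Let $\gamma_-$ and $\gamma_+$ be the pointwise minimum and maximum of
all these curves. The functions $\phi_{2k}$ are monotone along $\gamma_\pm$
as well, and $Q$ lies in $K=\{\gamma_-(y)\le x\le\gamma_+(y)\}$.

In the bounded case, $K\subset G\cup\{z_1,z_2\}$ is a horizontally connected
continuum of regular points. It has a simply connected regular neighborhood,
to which $p$ extends from $K\setminus\{z_1,z_2\}$. Lemma \ref{le:test}
applies with $a=z_1$ or $a=z_2$.

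In the unbounded case, cut $K$ along the lines $y=\pm Y$. Take $Y$ so large
that $|y|<Y$ on $Q$ and $|\tr M|>2$ on the cuts. There $\im p\ne0$, so
$\phi_{2k}$ is monotone along each cut. Lemma \ref{le:test} applies, with $a$
an endpoint of the cut towards which $\phi_{2k}$ decreases along
$\gamma_\pm$.

In both cases Theorem \ref{th:crit}(a) gives a standard solution near $Q$.
It remains to use Lemma \ref{le:glue} and Theorem \ref{th:gevrey}.\qed

\end{document}
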